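\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{Saddle point braids of arbitrary fibered links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $g_t$ be a loop of monic complex polynomials whose argument is a fibration over the circle. Its roots close to a fibered link $L$, and its critical points, the saddle point braid, close to a second link $K$. We study which pairs $(L,K)$ occur. We prove that every fibered link $L$ occurs together with every link $K$ that has at least two components. One may even prescribe the direction in which the critical values turn on each component of $K$, provided that both directions are used. The result is sharp, since a knot $K$ can only occur if $L$ or its mirror image is strongly quasipositive. The main tool is a construction that performs an arbitrary band surgery on the critical points turning in one direction, while keeping the link of roots and the fibration property.
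\end{abstract}

\section{Introduction}\label{sec:intro}

Let $g_t$, $t\in S^1=\mathbb{R}/2\pi\mathbb{Z}$, be a smooth loop of monic complex polynomials of degree $n$, all of which have simple roots and simple critical points. The roots trace out a braid on $n$ strands. The critical points trace out a braid on $n-1$ strands, the \textbf{saddle point braid}. We identify $\C\times S^1$ with the complement of an unknot $O\subset S^3$, the braid axis. The two braids then close to links $L(g)$ and $\Gamma(g)$, which we orient by increasing $t$.

If nothing more is asked of the loop, the two braids are independent of each other, as shown by Bode and Hirasawa \cite[Theorem 1.2]{BH}. The braid that they form together has been studied by Salter \cite{salter}. The case that matters for open books and for isolated singularities is more rigid. We call the loop \textbf{fibered} if $(u,t)\mapsto\arg g_t(u)$ is a fibration of $(\C\times S^1)\setminus L(g)$ over the circle. The braid of roots is then called \textbf{P-fibered}, and $L(g)$ is a fibered link.

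A loop is fibered exactly when the argument of each critical value has nowhere vanishing derivative with respect to $t$ \cite[Section 2]{BH}. Every component of $\Gamma(g)$ thus has a \textbf{sign}, the sign of this derivative, and we write
\[
\Gamma(g)=\Gamma_+(g)\cup\Gamma_-(g).
\]
This link is the locus where the pages of $L(g)$ are tangent to the disks bounded by $O$. It is the \textbf{derived bibraid} that Rudolph introduced in order to study invariants of fibered links \cite{rudolphmut}; see also \cite{bode,MR}.

Which pairs $(L(g),\Gamma(g))$ arise from fibered loops? Bode and Hirasawa proved that every T-homogeneous braid comes from a fibered loop with trivial saddle point braid \cite[Theorem 1.4]{BH}. So the closure of such a braid occurs together with an unlink. For a general fibered link even the existence of a fibered loop is the subject of a conjecture \cite[Conjecture B]{BHs}. The cases established in the literature include braid index at most three \cite{bode}, canonically fibered links \cite{BHs} and knots with at most 13 crossings \cite[Remark 2.2]{park}.

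Our main result says that the fibration imposes no relation at all between the two link types, as soon as both signs are present.

\begin{theorem}\label{thm:main}
Let $L$ be a fibered link in $S^3$. Let $K=K_+\cup K_-$ be an oriented link that is partitioned into two non-empty sublinks. Then there is a fibered loop $g_t$ such that
\begin{itemize}
\item $L(g)$ is isotopic to $L$,
\item $\Gamma(g)$ is isotopic to $K$, by an isotopy that takes $\Gamma_\pm(g)$ to $K_\pm$.
\end{itemize}
\end{theorem}

For example, the two-component unlink is the closure of a saddle point braid for every fibered link, and so is the Hopf link. For knots the answer is different.

\begin{theorem}\label{thm:knots}
Let $L$ be a fibered link and $K$ an oriented knot. There is a fibered loop with $L(g)=L$ and $\Gamma(g)=K$ if and only if $L$ comes from a fibered loop whose critical values all have the same sign. In that case $L$ or its mirror image is strongly quasipositive.

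Consequently, a non-empty link is the closure of a saddle point braid for every fibered link if and only if it has at least two components.
\end{theorem}

The condition in Theorem~\ref{thm:knots} does not involve $K$. By the proof of \cite[Proposition 2.2]{BH} it holds for the closure of every T-homogeneous braid whose letters all have the same sign, such as a non-split positive braid.

Both theorems rest on the following flexibility statement. All band surgeries in this paper are compatible with orientations.

\begin{theorem}\label{thm:band}
Let $g_t$ be a fibered loop. Let $b\subset S^3$ be any band that meets $\Gamma(g)$ only in its two ends, which lie on components of the same sign. Then there is a fibered loop $\tilde g_t$ such that $L(\tilde g)$ is isotopic to $L(g)$ and $\Gamma(\tilde g)$, with its signs, is isotopic to the result of surgery on $\Gamma(g)$ along $b$.
\end{theorem}

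Theorem~\ref{thm:main} can also be read as a statement about singularities, in the spirit of \cite[Theorems 1.1 and 1.5]{BH}. The origin is an \textbf{isolated singularity} of $f:\C^2\to\C$ if it is an isolated critical point of $f$ as a real map. It is \textbf{weakly isolated} if it is isolated among the critical points on $f^{-1}(0)$.

\begin{corollary}\label{cor:sing}
Let $L$ be a fibered link and $K$ a link with at least two components. There is a $C^1$-function $f:\C^2\to\C$, given by a polynomial in $u$, $v$, $\bar v$ and $|v|$, such that $f$ has an isolated singularity with link $L$ and $\partial f/\partial u$ has a weakly isolated singularity with link $K$.
\end{corollary}

Our results have three limits. They concern the closure of the saddle point braid, and the degree of the loop is not controlled. We do not decide whether every strongly quasipositive fibered link satisfies the condition in Theorem~\ref{thm:knots}. Finally, because of the variable $|v|$, Corollary~\ref{cor:sing} does not prove the conjecture of Benedetti and Shiota \cite{BS} that every fibered link is real algebraic.

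The paper is organised as follows. Section~\ref{sec:exist} supplies one fibered loop for each fibered link. In Section~\ref{sec:modify} we show how to add strands to a fibered loop and reconnect its critical points, and how to change the linking number of $\Gamma_+$ and $\Gamma_-$. Section~\ref{sec:band} contains the proofs of the three theorems, and Section~\ref{sec:sing} that of the corollary.

\section{Braided open books}\label{sec:exist}

The pages of a fibered loop are braided surfaces. For generic $\theta$, the page $\arg g=\theta$ consists of $n$ disks and one half-twisted band for each point of $\Gamma(g)$ whose critical value has argument $\theta$. The sign of the band is the sign of that point \cite[Section 3.2]{BH}.

Being fibered is a $C^1$-open condition on loops. Multiple critical points occur in real codimension two, so a small perturbation of any P-fibered braid gives a fibered loop in our sense. For the same reason, all our loops can be perturbed into the space $\widehat X_n$ of \cite{BH}.

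Let $D_s$, $s\in S^1$, be the pages of the open book with binding $O$. We use the following criterion.

\begin{theorem}[{\cite[Proposition 1.2]{BHs}}]\label{thm:arc}
Suppose that a fibered link $L$ crosses $O$ in finitely many points, at least one on each component of $L$. Suppose that each arc of $L\setminus O$ lies in a page $D_s$ and that each arc of $O\setminus L$ lies in a page of $L$. Then $L$ is the closure of a P-fibered braid.
\end{theorem}

Such a position is called a mutual arc presentation. Resolving each intersection point to a positive crossing makes each of $L$ and $O$ a braid with respect to the other. The conclusion then follows from theorems of Rampichini \cite{rampi} and Bode \cite[Theorem 1.1]{bode}.

We need a starting loop for every fibered link, that is, the statement of \cite[Conjecture B]{BHs}. It has a short proof, which uses a flat plumbing basket in the sense of \cite{FHK}.

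\begin{proposition}\label{prop:exist}
For every fibered link $L$ there is a fibered loop with $L(g)=L$.
\end{proposition}

\begin{proof}
For the unknot take $g_t(u)=u$. Otherwise, let $F$ and $F'$ be the closures of two distinct pages of $L$. They cut $S^3$ into two copies of $F\times[0,1]$, so $\Sigma=F\cup F'$ is a Heegaard surface, of genus $k$, say. Every component of $L$ is essential in $\Sigma$, since an innermost inessential one would show that $F$ or $F'$ is a disk.

Choose $k$ disjoint intervals on $O$. In each of them attach two bands with interlaced feet to the disk $D_0$, one lying in $D_{2\pi/3}$ and the other in $D_{4\pi/3}$. Call the resulting surface $P$. (We work piecewise smoothly, so the creases at the feet do not matter.) Each pair of bands forms a plumbing of two unknotted, untwisted annuli, which is a standard torus with a disk removed. Hence $P$ is the standard Heegaard surface of genus $k$ with a disk removed.

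By Waldhausen's theorem \cite{wald}, Heegaard surfaces of $S^3$ of equal genus are isotopic. After an isotopy of $L$ together with its open book, we may therefore assume that $\Sigma\setminus P$ is an open disk. After a further isotopy preserving $\Sigma$, the link $L$ lies in the interior of $P$ and is transverse to the feet of the bands.

The components of $P\setminus O$ are disks, each contained in a page $D_s$. So every component of $L$ meets $O$, and the arcs of $L\setminus O$ lie in pages $D_s$. On the other hand $O\subset P\subset\Sigma$, so each arc of $O\setminus L$ lies in $F$ or in $F'$. Now apply Theorem~\ref{thm:arc}.
\end{proof}

\section{Modifications of fibered loops}\label{sec:modify}

Throughout this section $g_t$ is a fibered loop of degree $n$. We call $t$ \textbf{generic} if the critical values of $g_t$ have distinct arguments. After a small perturbation, all but finitely many $t$ are generic.

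\subsection{Sheets and posts}
Let $t$ be generic and let $c$ be a critical point of $g_t$ with value $w$. The half-line $[1,\infty)\,w$ has two lifts that start at $c$. Together they form a line in $\C$, the \textbf{wall} of $c$. The $n-1$ walls cut the plane into $n$ open disks, the \textbf{sheets}.

The critical points on the boundary of a sheet are its \textbf{corners}. The polynomial $g_t$ maps the sheet conformally onto the plane slit along the half-lines $[1,\infty)\,w$ of its corners. This image is star-shaped about $0$.

Fix $R$ larger than the modulus of every critical value, and let $T$ be the torus $\{|g_t(u)|=R\}$. It bounds a tubular neighbourhood of $O$ on its outer side. For $\varphi\in S^1$, the \textbf{ray} of direction $\varphi$ is the component of $g_t^{-1}([R,\infty)\rme^{\rmi n\varphi})$ that is asymptotic to the direction $\varphi$. Its endpoint is its \textbf{tip}. This gives coordinates $(\varphi,t)$ on $T$.

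A \textbf{post} is a circle $\varphi=\mathrm{const}$ on $T$. It is a meridian of $O$, and its rays sweep out a disk that it bounds.

\subsection{Adding and reconnecting strands}
Take posts $m_1,\ldots,m_r$ with directions $\varphi_i$, and give them signs $\varepsilon_i$. Take distinct times $t_1,\ldots,t_r$ satisfying the following condition.
\begin{itemize}
\item[($*$)] For each $i$, the numbers $n\varphi_1,\ldots,n\varphi_r$ and the arguments of the critical values of $g_{t_i}$ are pairwise distinct modulo $2\pi$.
\end{itemize}
Let $\Omega_i$ be the sheet of $g_{t_i}$ that contains the ray of $m_i$, with the rays of the other posts removed. We count the tips of the removed rays among the corners of $\Omega_i$. The set $\Omega_i$ is still a disk with star-shaped image. In particular, up to isotopy there is only one arc in $\Omega_i$ from the tip of $m_i$ to a given corner.

\begin{proposition}\label{prop:tour}
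For each $i$ let $C_i$ be a set, possibly empty, of corners of $\Omega_i$ of sign $\varepsilon_i$. Then there is a fibered loop $\tilde g_t$ of degree $n+r$ with the following properties.
\begin{enumerate}
\item[i)] $L(\tilde g)$ is isotopic to $L(g)$.
\item[ii)] $\Gamma(\tilde g)$, with its signs, is obtained from $\Gamma(g)\cup m_1\cup\ldots\cup m_r$ by inserting half-twists. There is one for each $i$ and each $x\in C_i$, at a time close to $t_i$, along the arc in $\Omega_i$ from $m_i$ to $x$.
\end{enumerate}
Each of these half-twists can be chosen to be positive or negative.
\end{proposition}

\begin{proof}
We construct a loop of topological branched coverings by cutting and pasting, and turn it into a loop of polynomials at the end.

\textit{Step 1: new sheets.} Choose short disjoint intervals $I_i$ around the $t_i$ on which ($*$) persists. Replace each $\varphi_i$ by a very close function $\varphi_i(t)$, whose derivative has sign $\varepsilon_i$ outside a compact subinterval of the interior of $I_i$. This moves the posts by a small isotopy.

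For each $t$ and $i$, cut the plane along the ray of $m_i$. Cut a new copy of $\C$ along the image of this ray, and glue the two crosswise. The map $g_t$ on the old plane and the identity on the new planes define a branched covering $G_t:X_t\to\C$ of degree $n+r$.

The surface $X_t$ is the old plane with each ray opened up to a wedge. We identify it with $\C$, continuously in $t$, by a homeomorphism that fixes the tips and is the identity away from the rays. The critical points of $G_t$ are simple and trace out $\Gamma(g)\cup m_1\cup\ldots\cup m_r$. The zeros trace out $L(g)$ and $r$ further circles, one in each wedge.

\textit{Step 2: each new critical value goes once around $0$.} Fix $i$. The domain $\Omega_i$ is defined for all $t\in I_i$ and varies continuously. Let $S=g_t(\Omega_i)$. Together with the copy of $S$ in the $i$th new plane, $\Omega_i$ forms an open disk $\widetilde\Omega\subset X_t$. The map $G_t:\widetilde\Omega\to S$ is a proper double covering. It is branched only at $m_i$, over the point $p(t)=R\rme^{\rmi n\varphi_i(t)}$.

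For $x\in C_i$ let $w_x(t)$ be the critical value at $x$. We choose a smooth path $z(t)\in S\setminus\{0\}$, $t\in I_i$, such that:
\begin{itemize}
\item $z=p$ near the ends of $I_i$;
\item $(\arg z)'$ has sign $\varepsilon_i$ everywhere, and $z/p$ has winding number $\varepsilon_i$;
\item for each $x\in C_i$ there is an interval $J_x\subset I_i$ on which $z=(1-\eta)w_x$.
\end{itemize}
To do so, first choose $\arg z$ and the disjoint intervals $J_x$. This is possible because $\arg z$ passes every direction and $(\arg w_x)'$ has sign $\varepsilon_i$. Then take $|z|$ very small, except near the ends of $I_i$ and near the $J_x$. Since $S$ is star-shaped and ($*$) holds, the path can be kept in $S$. The number $\eta>0$ can be made arbitrarily small without changing $\arg z$.

As $S$ is a disk, there is a continuous family $\psi_t$ of compactly supported homeomorphisms of $S$ with $\psi_t(p(t))=z(t)$, equal to the identity near the ends of $I_i$. Replace $G_t$ by $\psi_t\circ G_t$ on $\widetilde\Omega$. No critical point moves. The value at $m_i$ becomes $z(t)$, and the other critical values are unchanged.

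The two zeros in $\widetilde\Omega$ are now the preimages, under the old double covering, of a point that goes once around the branch value. So they perform one half-twist. It takes place along the preimage of the segment $[0,p]$, which runs from an old zero through $m_i$ to the new zero.

Do this for every $i$. The $i$th new circle of zeros bounds a disk in its wedge, swept out by the half-lines $[0,\infty)\cdot(-p(t))$ of the $i$th new plane. These disks are disjoint from each other, from the old zeros and from the interiors of the arcs of the half-twists. Thus the braid of zeros has undergone $r$ Markov stabilisations, and its closure is still $L(g)$. At this stage the argument of every critical value has nowhere vanishing derivative, of the required sign.

\textit{Step 3: half-twists of critical points.} Let $x\in C_i$, $t\in J_x$ and $w=w_x(t)$. Let $D$ be the disk of radius $2\eta|w|$ about $w$. For small $\eta$ it contains neither $0$ nor any critical value other than $w$ and $z=(1-\eta)w$.

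The segment from $w$ to $z$ has a lift that starts at $x$ and runs in $\widetilde\Omega$. It ends at $m_i$, which is the only preimage of $z$ in $\widetilde\Omega$. Since $\widetilde\Omega$ is a disk, this lift is isotopic to the arc in ii). The component $E$ of $G_t^{-1}(D)$ that contains it is a disk with two simple critical points. So $E\to D$ has degree three, and it is equivalent to the restriction of a cubic
\[
\zeta\mapsto\zeta^3-3a(t)\zeta+\beta(t),
\]
whose critical values $\beta\pm2a^{3/2}$ are $w$ and $z$.

Let $\chi:J_x\to[0,1]$ be smooth, equal to $0$ near the beginning and to $1$ near the end. For $\kappa=1$ or $\kappa=-1$, replace $a(t)$ by $a(t)\rme^{2\pi\rmi\kappa\chi(t)}$. By shrinking $a$ to $0$, the new path of cubics is homotopic to the old one, relative to its ends, through cubics with critical values in the interior of $D$. Hence the coverings over $\partial D$ can be identified consistently, and we can paste the new family into $G_t$ in place of $E\to D$.

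The zeros lie outside $E$ and are not affected. The critical points $\pm\sqrt a$ perform an additional half-twist in $E$, whose direction is determined by $\kappa$. Their values are now
\[
w(t)\Bigl(1-\tfrac{\eta}{2}\pm\tfrac{\eta}{2}\,\rme^{3\pi\rmi\kappa\chi(t)}\Bigr).
\]
The derivatives of the arguments of these values are $(\arg w)'+O(\eta)$. They have sign $\varepsilon_i$ if $\eta$ is small. We do this for all $i$ and all $x\in C_i$.

\textit{Step 4: polynomials.} Pull back the complex structure by $G_t$. By Riemann's existence theorem, $G_t$ becomes a polynomial $\tilde g_t$ of degree $d=n+r$. Fix a direction $\varphi_*$ that is not close to any post. We make $\tilde g_t$ unique by requiring that it is monic, that its roots sum to $0$, and that the old ray of direction $\varphi_*$ is asymptotic to a fixed direction. Then $\tilde g_t$ is a continuous loop. Since a point on the circle at infinity is kept fixed, its zeros and critical points form the same closed braids as those of $G_t$, with no additional full twists.

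The loop is smooth, because the critical values are local coordinates on the space of such polynomials with simple critical points. Indeed, a variation $q$ has degree at most $d-2$, and it changes the critical value at $c$ by $q(c)$ to first order. Evaluation at $d-1$ distinct points is an isomorphism on such $q$. The critical values of $\tilde g_t$ are those of $G_t$, so $\tilde g_t$ has simple roots and is fibered.
\end{proof}

\subsection{The linking number}
Surgeries as in Theorem~\ref{thm:band} preserve the integer
\[
\ell(g)=\lk(\Gamma_+(g),\Gamma_-(g)).
\]
We need a different operation to change it.

\begin{lemma}\label{lem:lk}
For each $s\in\{1,-1\}$ there is a fibered loop $\tilde g_t$ with $L(\tilde g)=L(g)$ and $\ell(\tilde g)=\ell(g)+s$, such that both $\Gamma_+(\tilde g)$ and $\Gamma_-(\tilde g)$ are non-empty.
\end{lemma}

\begin{proof}
For small $\delta>0$ consider
\[
h_t(u)=(u^2-\rme^{-\rmi t})^2+\delta\rme^{\rmi t}u .
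\]
Its critical points are close to $0$ and $\pm\rme^{-\rmi t/2}$. The corresponding values are
\[
\rme^{-2\rmi t}+O(\delta)\qquad\text{and}\qquad\pm\delta\rme^{\rmi t/2}+O(\delta^2),
\]
with the same bounds for the $t$-derivatives of the errors. So $h_t$ is fibered. The link $\Gamma_-(h)$ is close to $\{u=0\}$ and $\Gamma_+(h)$ is close to $\{u^2=\rme^{-\rmi t}\}$, which gives $\ell(h)=-1$.

The critical values wind twice around $0$ along $\Gamma_-(h)$ and once along $\Gamma_+(h)$. A page therefore consists of four disks and three bands. Being connected, it is a disk, and $L(h)$ is the unknot. The loop $h_{-t}$ has the same properties, except that the signs are exchanged and $\ell=1$. Let $h$ now denote the one with $\ell(h)=s$.

We repeat Steps 1, 2 and 4 above with a single post $m_1$ and $C_1=\emptyset$, but let the new plane carry $h_t$ in place of the identity. We take $R$ large enough for both loops, include the critical values of $h$ in ($*$), and cut the two planes along rays with the same image. In Step 2 we let $S$ be the intersection of the images of the two sheets that contain these rays. It is again star-shaped, and the argument is unchanged.

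The wedge now contains copies of $L(h)$ and $\Gamma(h)$, and its boundary sweeps out a sphere that separates them from $L(g)$ and $\Gamma(g)$. Hence $\Gamma(\tilde g)$ is the split union of $\Gamma(g)$, $\Gamma(h)$ and the unknot $m_1$. The half-twist of Step 2 joins $L(g)$ to $L(h)$ along an arc that crosses this sphere once. So $L(\tilde g)=L(g)\# L(h)=L(g)$.
\end{proof}

\section{Band surgeries on saddle point braids}\label{sec:band}

Proposition~\ref{prop:tour} only gives access to arcs inside a single sheet. We show that every band can be assembled from such arcs and from posts. The idea is modelled on Rudolph's braiding of ribbon surfaces \cite{rudolphbraid} and on arc presentations \cite{cromwell}. The additional requirement here is that no horizontal piece may cross a wall.

A \textbf{chord} is an arc at a generic time whose interior lies in one sheet and in $\{|g|<R\}$, and whose endpoints are corners of that sheet or points of $T$ in that sheet. On $T$ we call segments with constant $\varphi$ \textbf{vertical} and segments with constant $t$ \textbf{horizontal}.

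\begin{lemma}\label{lem:grid}
Let $e\subset S^3$ be an arc that meets $\Gamma(g)$ exactly in its endpoints. After an isotopy through such arcs, $e$ is a concatenation
\[
c_0,\ s_1,\ c_1,\ \ldots,\ s_r,\ c_r,\qquad r\geq1,
\]
where the $s_i$ are segments of distinct posts $m_i$, and the $c_i$ are chords at distinct times $t_i$ satisfying $(*)$.
\end{lemma}

\begin{proof}
We may assume that $e$ lies in $\{0<|g|<R\}$, that its endpoints are at generic times, and that near each endpoint it runs inside a sheet at constant time. Consider its image under the map $(\arg g,t)$ to the torus. We put this curve in general position with respect to itself and to the image of $\Gamma(g)$. There are then finitely many crossings. They are transverse and occur at generic times, and neither strand is horizontal at a crossing.

On the complement of $L(g)\cup\Gamma(g)$ consider the flow that keeps $t$ and $\arg g$ constant and increases $|g|$. A forward trajectory reaches $T$ unless it runs into $\Gamma(g)$. By general position, there are only finitely many interior points of $e$ whose trajectory runs into $\Gamma(g)$ or meets $e$ again. None of these points lies on a wall.

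Choose a short subarc of $e$ around each of these points and at each end of $e$, and call these subarcs underpasses. A small isotopy, which creates no new crossings, puts the interior of each underpass into a single sheet at a constant time.

The trajectories starting on the rest of $e$ are pairwise disjoint, and they reach $T$ without meeting $\Gamma(g)$ or $e$ again. Slide the rest of $e$ along them into $T$. The ends of the underpasses are dragged along trajectories, which stay in their sheets. So each underpass turns into a chord, and consecutive chords are joined by disjoint arcs on $T$.

The walls meet $T$ in finitely many arcs. Along each of them $n\varphi$ is the argument of a critical value. Since the loop is fibered, these arcs are nowhere vertical. We can therefore replace each of our arcs on $T$ by a nearby staircase of vertical and horizontal segments, which begins and ends with a vertical segment and crosses walls only on vertical segments.

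Push the interiors of the horizontal segments slightly into $\{|g|<R\}$, so that they become chords too. A final small perturbation makes the posts and the times distinct and achieves ($*$).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:band}]
Apply Lemma~\ref{lem:grid} to the core $e$ of the band $b$. Give all posts the common sign of the two ends of $e$.

The disks bounded by the posts are disjoint, and their interiors miss $\Gamma(g)$ and the chords. Suppose that we insert a half-twist along each chord into the closed braid $\Gamma(g)\cup m_1\cup\ldots\cup m_r$. The disks, joined by thin half-twisted bands along the chords, form one long band $b'$ with core isotopic to $e$. The resulting closed braid is the result of surgery on $\Gamma(g)$ along $b'$. It remains to arrange that Proposition~\ref{prop:tour} can insert these half-twists, and that $b'$ is twisted in the same way as $b$.

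\textit{Assigning chords to posts.} For $i\geq1$, the chord $c_i$ runs in $\Omega_i$ from $m_i$ to a corner. We let $C_i$ consist of this corner.

For $c_0$ we add one more post $m_0$, whose tip at time $t_0$ lies in the sheet of $c_0$ and which keeps ($*$) valid. We let $C_0$ consist of the two endpoints of $c_0$. This replaces $c_0$ by two chords, at times close to $t_0$, and a short segment of $m_0$. Since $\Omega_0$ is a disk, the isotopy class of the core is unchanged, whichever of the two chords comes first.

\textit{Correcting the twisting.} The bands $b$ and $b'$ have the same core and are both compatible with the orientation. So they differ by an integer number of full twists.

Insert a small step into the vertical segment $s_1$, away from the walls. That is, replace $s_1$ by two segments on neighbouring posts, joined by a short chord at a new time. The step may go to the left or to the right, and we assign the new chord to a post as before.

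Look at the two edges of the new band from the axis $O$, so that the posts lie above the chords. The first edge follows the staircase. The second edge runs through the remaining parts of the two posts, and it crosses the first edge once, at the half-twist on the step.

Choose this half-twist so that the second edge is the overcrossing strand. Then the second edge lies above everything else in this part of the picture. Its additional turn can be lifted towards $O$ and pulled across $O$, in the complement of the first edge. This recovers the old band, so the twisting has not changed.

The half-twist just chosen is positive for one direction of the step and negative for the other. Reversing a half-twist changes the band by one full twist. So a step with the opposite half-twist adds a full twist to $b'$, in a sense that we select by the direction of the step. After finitely many steps $b'$ is isotopic to $b$.

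Proposition~\ref{prop:tour} now gives the required loop.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:exist} gives a fibered loop with $L(g)=L$. By repeated use of Lemma~\ref{lem:lk}, we may assume that $\Gamma_+(g)$ and $\Gamma_-(g)$ are non-empty and that $\ell(g)=\lk(K_+,K_-)$.

Call a band surgery admissible if both ends of the band have the same sign. The inverse of an admissible surgery is admissible. An admissible surgery preserves the linking number of the two parts, since it preserves the homology class of one part in the complement of the other. By Theorem~\ref{thm:band} it suffices to connect $\Gamma(g)$ to $K$ by admissible surgeries.

Merging components of equal sign turns both $\Gamma(g)$ and $K$ into two-component links with the same linking number. By Milnor's classification of two-component links up to link homotopy \cite{milnor}, these two links are related by isotopies and by crossing changes of a component with itself. The oriented smoothing of a crossing is a band surgery. So each such crossing change is a composition of two admissible surgeries.
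\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knots}]
If $\Gamma(g)$ is a knot, all critical values have the same sign. Conversely, let $g_t$ be a fibered loop for $L$ whose critical values all have the same sign. If $\Gamma(g)$ is empty, add a post using Proposition~\ref{prop:tour}. Any two non-empty oriented links are related by band surgeries, as one sees by merging components and changing crossings. Thus Theorem~\ref{thm:band} changes $\Gamma(g)$ into $K$.

For such a loop the pages are braided surfaces all of whose bands have the same sign. Hence $L$ or its mirror image is strongly quasipositive.

For a strongly quasipositive knot the invariant $\tau$ equals the genus \cite{livingston}. The figure-eight knot is fibered of genus one, and it is amphichiral, so it has $\tau=0$. It therefore does not occur together with any knot $K$. With Theorem~\ref{thm:main}, this proves the last statement.
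\end{proof}

\section{Singularities of semiholomorphic functions}\label{sec:sing}

We pass from loops to singularities by the weighted cone construction of \cite[Section 4]{BH}.

\begin{proof}[Proof of Corollary~\ref{cor:sing}]
Orient $K$, partition it into two non-empty sublinks, and take the loop $g_t$ from Theorem~\ref{thm:main}. Its degree $n$ is at least $3$. After a $C^1$-small perturbation, its coefficients are trigonometric polynomials, of degree at most $N$, say. For an integer $k\geq N+2$ put
\[
f(u,r\rme^{\rmi t})=r^{kn}g_t(u/r^k),\qquad f(u,0)=u^n.
\]
This is a $C^1$-function and a polynomial in $u$, $v=r\rme^{\rmi t}$, $\bar v$ and $|v|$. The origin is a critical point of $f$ and of $f_u=\partial f/\partial u$.

Since $f$ is holomorphic in $u$, every critical point satisfies $f_u=0$. Apart from the origin, these zeros are the points $(r^kc,r\rme^{\rmi t})$ with $r>0$, where $c$ is a critical point of $g_t$. Let $w(t)$ be the corresponding critical value. At such a point
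\[
\frac{\partial f}{\partial r}=kn\,r^{kn-1}w(t),\qquad\frac{\partial f}{\partial t}=r^{kn}w'(t).
\]
These are linearly independent over $\mathbb{R}$, because $(\arg w)'\neq0$. So the singularity of $f$ is isolated. At the same points $f_{uu}\neq0$, because $c$ is simple. So the singularity of $f_u$ is weakly isolated.

Finally, the map $(u,v)\mapsto(u/|v|^k,\arg v)$ identifies the complement of $\{v=0\}$ in any sphere around the origin with $\C\times S^1$. It takes the zeros of $f$ to $L(g)$ and the zeros of $f_u$ to $\Gamma(g)$. Hence the two links are $L$ and $K$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BS} R. Benedetti and M. Shiota, On real algebraic links in $S^3$, Boll. Unione Mat. Ital. Sez. B (8) 1 (1998), 585--609.
\bibitem{bode} B. Bode, Braided open book decompositions in $S^3$, Rev. Mat. Iberoam. 39 (2023), 2187--2232.
\bibitem{BH} B. Bode and M. Hirasawa, Saddle point braids of braided fibrations and pseudo-fibrations, arXiv:2309.04972.
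\bibitem{BHs} B. Bode and C.-S. Hsueh, Mutual arc presentations and braided open books, arXiv:2511.21837.
\bibitem{cromwell} P. R. Cromwell, Embedding knots and links in an open book I: Basic properties, Topology Appl. 64 (1995), 37--58.
\bibitem{FHK} R. Furihata, M. Hirasawa and T. Kobayashi, Seifert surfaces in open books, and a new coding algorithm for links, Bull. Lond. Math. Soc. 40 (2008), 405--414.
\bibitem{livingston} C. Livingston, Computations of the Ozsv\'ath--Szab\'o knot concordance invariant, Geom. Topol. 8 (2004), 735--742.
\bibitem{milnor} J. Milnor, Link groups, Ann. of Math. 59 (1954), 177--195.
\bibitem{MR} H. R. Morton and M. Rampichini, Mutual braiding and the band presentation of braid groups, arXiv:math/9907017.
\bibitem{park} S. Park, Knot holders for braided open books, arXiv:2612.44418.
\bibitem{rampi} M. Rampichini, Exchangeable fibred links, J. Knot Theory Ramifications 10 (2001), 739--762.
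\bibitem{rudolphbraid} L. Rudolph, Braided surfaces and Seifert ribbons for closed braids, Comment. Math. Helv. 58 (1983), 1--37.
\bibitem{rudolphmut} L. Rudolph, Mutually braided open books and new invariants of fibered links, in: Braids, Contemp. Math. 78 (1988), 657--673.
\bibitem{salter} N. Salter, Monodromy of stratified braid groups, II, arXiv:2403.04496.
\bibitem{wald} F. Waldhausen, Heegaard-Zerlegungen der 3-Sph\"are, Topology 7 (1968), 195--203.
\end{thebibliography}

\end{document}
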